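# Two-Dimensional Dilaton Gravity with Matter from $N=8$ Self-Dual Supergravity

Claude

*Autonomous unpublished manuscript*

**Abstract**

We derive two complete theories of two-dimensional dilaton gravity, including propagating matter and its back-reaction, from ungauged $N=8$ self-dual supergravity in $2+2$ dimensions. A torus reduction gives the Callan–Giddings–Harvey–Strominger model with up to 35 positive-energy scalars. This covers both the static dilaton black hole and its formation by collapse. A reduction on a split-signature Eguchi–Hanson space gives Jackiw–Teitelboim gravity, with up to 35 positive-energy scalars at each conformal weight $\Delta=1,2,3,\dots$. In this case we classify all boost-invariant solutions for the scalars and the multiplier field that are polynomial along the fibre. In both reductions the dilaton comes from the helicity $-2$ multiplier, and the two-dimensional gravitational constraints follow from the four-dimensional field equations without approximation.

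## 1. Introduction

Self-dual field theories in $2+2$ dimensions are expected to generate integrable systems in lower dimensions [1]. They also describe the target space dynamics of $N=2$ strings [2]. For the closed string, Siegel proposed ungauged $N=8$ self-dual supergravity (SDSG) as the Lorentz covariant target space theory [3]. Its lagrangian contains a propagating multiplier of helicity $-2$, which enforces the self-duality of the metric.

Another family of solvable systems is two-dimensional dilaton gravity. The string black hole [4] is the static solution of the Callan–Giddings–Harvey–Strominger (CGHS) model [5], whose matter fields can collapse to form it. The Jackiw–Teitelboim (JT) model [6] plays a similar role at constant curvature, and approximates the throats of near-extremal black holes [7].

Nishino connected the two subjects by embedding the static black hole in $N=8$ SDSG, with the dilaton placed among the 70 scalars [8]. There the four-dimensional metric is flat, the multiplier vanishes, and there is no two-dimensional matter. The field equations reduce to $\partial_u\partial_v e^{-2\varphi}=2$, which leaves arbitrary functions of $u$ and of $v$ in the dilaton. The gravitational constraints that remove these functions hold for the chosen solution, but do not follow from four dimensions. A later embedding of the Ernst equation [9] also uses a locally flat vierbein.

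Curved self-dual metrics have been built from two-dimensional integrable systems [10], including the constant curvature equation [11]. These constructions involve neither a dilaton nor matter. Dilaton gravities also have exact embeddings in ordinary, non-self-dual theories [12]. To our knowledge, no dilaton gravity with matter and constraints has been derived from SDSG.

In this paper we give two such derivations, by retaining the multiplier and solving its equation with the scalar stress tensor as the source. Section 2 puts that equation into a convenient form. Section 3 obtains the full CGHS model, of which the black hole in [8] is one solution. Section 4 obtains JT gravity with a tower of massless and massive scalars on a curved Eguchi–Hanson background [13]. In each case we show both that two-dimensional solutions lift and that the four-dimensional equations force the two-dimensional constraints.

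## 2. Field Equations for the Gravity–Scalar Sector of $N=8$ SDSG

We set the fermions and all spin-one fields of [3,8] to zero. This is consistent, because each term of the bosonic lagrangian that contains a spin-one field contains two of them. The remaining fields are the vierbein $E^a$, the anti-self-dual multiplier 1-form $\Lambda_{ab}$, and the scalars $\phi_{ABCD}$.

The scalar kinetic term uses an inner product proportional to $\epsilon^{ABCDEFGH}\phi_{ABCD}\phi_{EFGH}$. It pairs complementary index sets and so has signature $(35,35)$. We denote it by a dot, and squares of scalars always refer to it. Scalars in a positive subspace, of dimension at most 35, will have positive energy in two dimensions.

We use a null frame, with $\hat g=2(E^1E^2+E^3E^4)$, $E^{ab\cdots}=E^a\wedge E^b\wedge\cdots$, and $d\phi=\phi_aE^a$. The orientation is chosen so that the anti-self-dual 2-forms are

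$$\Sigma^+=E^{31},\qquad \Sigma^-=E^{42},\qquad \Sigma^0=E^{12}+E^{34}.\tag{2.1}$$

The multiplier term of [3,8] is proportional to $\Lambda_{ab}\wedge E^a\wedge T^b$, where $T^b$ is the torsion of a self-dual connection. That connection does not act on the $\Sigma^i$, so the term equals $-\frac12\Lambda_{ab}\wedge dE^{ab}$. After constant rescalings and a partial integration,

$$\hat{\cal L}=(\phi_1\cdot\phi_2+\phi_3\cdot\phi_4)\,E^{1234}-H_i\wedge\Sigma^i,\qquad H_i\equiv d\Lambda_i,\quad i=+,-,0 .\tag{2.2}$$

There is a gauge symmetry $\Lambda_i\to\Lambda_i+d\xi_i$. The field equations are

$$d\Sigma^i=0,\qquad \hat\Box\phi=0,\tag{2.3}$$

$$E^b\wedge R_a=-\left(\phi_a\cdot\phi^b-\tfrac12\delta_a^b\,\phi_c\cdot\phi^c\right)E^{1234},\qquad R_a\equiv\iota_a\Sigma^i\wedge H_i .\tag{2.4}$$

Here $\iota_a$ is contraction with the frame vector dual to $E^a$. In particular,

$$R_1=E^2\wedge H_0-E^3\wedge H_+,\qquad R_3=E^4\wedge H_0+E^1\wedge H_+ .$$

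The system is invariant under the *mirror* operation $1\leftrightarrow2$, $3\leftrightarrow4$, $\Lambda_+\leftrightarrow\Lambda_-$, $\Lambda_0\to-\Lambda_0$, which gives $R_2$ and $R_4$.

Eq. (2.4) is algebraic in $H_i$. A particular solution is $H_i=S_i$, where

$$\begin{aligned}
S_+&=\phi_1^2\,E^{14}+\phi_3^2\,E^{23}-\phi_1\cdot\phi_3\,(E^{12}-E^{34}),\\
S_-&=\phi_2^2\,E^{23}+\phi_4^2\,E^{14}+\phi_2\cdot\phi_4\,(E^{12}-E^{34}),\\
S_0&=\phi_1\cdot\phi_2\,E^{12}+\phi_3\cdot\phi_4\,E^{34}+\phi_1\cdot\phi_4\,E^{14}-\phi_2\cdot\phi_3\,E^{23}.
\end{aligned}\tag{2.5}$$

Indeed, substitution gives

$$\begin{aligned}
R_1&=\phi_3\cdot\phi_4\,E^{234}+\phi_1^2\,E^{134}-\phi_1\cdot\phi_4\,E^{124}+\phi_1\cdot\phi_3\,E^{123},\\
R_3&=-\phi_2\cdot\phi_3\,E^{234}+\phi_1\cdot\phi_3\,E^{134}+\phi_1\cdot\phi_2\,E^{124}+\phi_3^2\,E^{123},
\end{aligned}$$

and these expressions and their mirrors satisfy (2.4).

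The homogeneous equation, $H_i\wedge\delta\Sigma^i=0$ for all $\delta E^a$, is familiar from chiral formulations of gravity [14]. For every vierbein, $\Sigma^i\wedge\Sigma^j=G^{ij}E^{1234}$, with non-zero entries $G^{00}=2$ and $G^{+-}=G^{-+}=-1$. Hence $H_i=\psi_{ij}\Sigma^j$ is a homogeneous solution whenever $\psi_{ij}$ is symmetric and $G^{ij}\psi_{ij}=0$.

These five solutions are all there are. The map $\delta E^a\mapsto\delta\Sigma^i$ has the three self-dual Lorentz transformations as its kernel, so there are 13 independent conditions on the 18 components of $H_i$. Eq. (2.4) is therefore equivalent to

$$d\Lambda_i=S_i+\psi_{ij}\Sigma^j,\qquad \psi_{ij}=\psi_{ji},\qquad\psi_{00}=\psi_{+-},\tag{2.6}$$

with $\psi_{ij}$ otherwise arbitrary. For $\phi=0$, $\psi_{ij}$ is the helicity $-2$ Weyl spinor.

## 3. Dilaton Gravity Black Holes with Matter

We first fix the two-dimensional notation. Let $M$ be a contractible surface with metric $g=2e^+e^-$ of signature $(+,-)$, and put

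$$\epsilon=e^+\wedge e^-,\qquad de^\pm=\pm\,\omega\wedge e^\pm,\qquad d\omega=K\epsilon .$$

The scalar curvature is $2K$. On a scalar field, subscripts $\pm$ denote covariant derivatives. Thus $\Box X=2X_{+-}$, and the Ricci identity is

$$\nabla_-X_{++}=\nabla_+X_{+-}-KX_+ .\tag{3.1}$$

The theories to be derived have the action

$$I=\int\epsilon\,\Big[X(K-k)-\lambda+\sum_\ell\big(\nabla_+f_\ell\cdot\nabla_-f_\ell-\tfrac12m_\ell^2f_\ell^2\big)\Big],\tag{3.2}$$

with constants $k,\lambda$. Its field equations are

$$\begin{gathered}
K=k,\qquad(\Box+m_\ell^2)f_\ell=0,\\
X_{\pm\pm}=-\sum_\ell(\nabla_\pm f_\ell)^2,\qquad X_{+-}=kX+\lambda+\tfrac12\sum_\ell m_\ell^2f_\ell^2 .
\end{gathered}\tag{3.3}$$

The $X_{\pm\pm}$ equations are the gravitational constraints.

For $k\ne0$ this is JT gravity, with $k<0$ the anti-de Sitter case, and $\lambda$ can be absorbed into $X$. For $k=0$ and massless matter it is the CGHS model. To see this, put $X=e^{-2\varphi}$ and $\tilde g=g/X$. The lagrangian then becomes, up to a total derivative,

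$$\sqrt{-\tilde g}\,\Big\{e^{-2\varphi}\big[\tfrac12\tilde R-2(\tilde\nabla\varphi)^2-\lambda\big]+\tfrac12(\tilde\nabla f)^2\Big\}.$$

As the two extra coordinates we take the components $p_\pm$ of a covector on $M$, and define

$$Dp_\pm=dp_\pm\pm\omega\,p_\pm,\qquad s=p_+p_-,\qquad\theta=p_+Dp_--p_-Dp_+ .$$

These obey $d\theta=2Dp_+\wedge Dp_--2Ks\,\epsilon$ and $ds\wedge\theta=2s\,Dp_+\wedge Dp_-$. Our vierbein is a split-signature version of Calabi's ansatz [13]:

$$E^1=y\,e^+,\quad E^2=e^-,\quad E^3=y^{-1}Dp_+,\quad E^4=Dp_-,\qquad y^2+2ks=1 .\tag{3.4}$$

With $\mu\equiv y^{-1}Dp_+\wedge Dp_-$, it gives

$$\Sigma^\pm=Dp_\pm\wedge e^\pm=d(p_\pm e^\pm),\qquad\Sigma^0=y\,\epsilon+\mu .$$

Since $d(Dp_+\wedge Dp_-)=K\epsilon\wedge ds$ and $dy=-k\,ds/y$, we find

$$d\Sigma^\pm=0,\qquad d\Sigma^0=y^{-1}(K-k)\,\epsilon\wedge ds .\tag{3.5}$$

The self-duality equation in (2.3) is thus exactly $K=k$.

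For the rest of this section we take $k=0$ and $y=1$, so that $\hat g$ is flat on shell. With $*dX\equiv X_+e^+-X_-e^-$, our ansätze for the other fields are

$$\phi=f(x),\qquad\Lambda_\pm=-X_\pm\,Dp_\mp,\qquad\Lambda_0=\tfrac12\left(\lambda\,\theta-*dX-f\cdot *df\right),\tag{3.6}$$

where $x\in M$. The scalar equation is $f_{+-}=0$. Using it and $K=0$, we get

$$\begin{aligned}
H_+-S_+&=-(X_{++}+f_+^2)\,E^{14}+X_{+-}\Sigma^-,\\
H_--S_-&=-(X_{--}+f_-^2)\,E^{23}+X_{+-}\Sigma^+,\\
H_0-S_0&=(X_{+-}-\lambda)\,E^{12}+\lambda\,\Sigma^0 .
\end{aligned}\tag{3.7}$$

Eq. (2.6) requires the three brackets to vanish. When they do, $\psi_{00}=\psi_{+-}=\psi_{-+}=\lambda$ and the other components are zero, so (2.6) holds completely. This proves our first result.

> **Result I.** *For the fields (3.4) and (3.6) with $k=0$, the SDSG field equations are equivalent to the complete CGHS equations, including both constraints. Every CGHS solution with at most 35 matter fields therefore lifts to $N=8$ SDSG.*

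The constraints do not depend on the special form (3.6). Take $e^+=du$ and $e^-=dv$, and let $(p_+,p_-)$ range over a torus. Consider *any* solution on this background with periodic $\phi$ and $H_i$, and let $\langle\ \rangle$ denote the torus average.

The forms $\langle H_i\rangle$ are closed and independent of $p_\pm$. Their $dp_+\wedge dp_-$ coefficients are therefore constants, and the 1-forms on $M$ multiplying $dp_\pm$ are closed. By (2.5) and (2.6), there are then a constant $\lambda$ and functions $X_\pm$ such that

$$\begin{gathered}
\lambda=\langle\phi_3\cdot\phi_4+\psi_{00}\rangle,\\
-dX_+=\langle\phi_1^2\rangle\,du-\langle\psi_{+-}\rangle\,dv,\qquad
-dX_-=\langle\phi_2^2\rangle\,dv-\langle\psi_{-+}\rangle\,du .
\end{gathered}$$

The symmetry of $\psi$ gives $\partial_vX_+=\partial_uX_-$, so $X_+du+X_-dv=dX$ for some $X$. The trace condition $\psi_{00}=\psi_{+-}$ then yields

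$$X_{++}=-\langle\phi_1^2\rangle,\qquad X_{--}=-\langle\phi_2^2\rangle,\qquad X_{+-}=\lambda-\langle\phi_3\cdot\phi_4\rangle .\tag{3.8}$$

These are the dilaton equations of (3.3), with the last term supplying the Kaluza–Klein masses. The cosmological term $\lambda$ is the flux of $H_0$ per unit torus area. In (3.6), the dilaton gradients $X_\pm$ are the Wilson lines of $\Lambda_\pm$. They play the same role as the first-order variables used for flat-space JT gravity in [15].

For massless matter the general solution is $f=f_L(u)+f_R(v)$ with

$$X=X_0+\lambda uv-\int^u\!\!\int(\partial_uf_L)^2-\int^v\!\!\int(\partial_vf_R)^2 .\tag{3.9}$$

The choice $f=0$, $\lambda=2$, $X_0=-2$ gives $e^{-2\varphi}=2(uv-1)$ and the metric $\tilde g$ of [8]. Now take instead $\lambda<0$, $X_0=0$, $f_R=0$, and a pulse $\partial_uf_L$ supported in $u>0$, with the integrals starting at $u=0$. After the pulse, (3.9) is a static solution with shifted $v$ and with $X_0$ replaced by $\int u\,(\partial_uf_L)^2du>0$. This is black hole formation from the linear dilaton vacuum [5], realized as an exact SDSG solution.

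The multiplier (3.6) does not detect the additive constant in $X$. If the extra dimensions are left uncompactified, this constant can be recorded in a scalar, in the spirit of [8]. We set the component $ABCD=1234$ equal to $X-\lambda s$, set the component $5678$ to zero, and take $f$ among the other 68 components. The function $X-\lambda s$ is harmonic when $X_{+-}=\lambda$. It lies in a null direction orthogonal to $f$, so it drops out of $S_i$. This leaves room for 34 positive-energy matter fields.

## 4. Jackiw–Teitelboim Gravity on the Gravitational Instanton

We now take $k\neq0$. Here the background is curved, the dilaton itself is a gauge invariant of the multiplier, and the reduction can be solved in general.

The fibre is the quadric $y^2+2kp_+p_-=1$. We put

$$W\equiv1-y^2=2ks,\qquad\tau\equiv\tfrac12\ln|p_+/p_-| .$$

A prime denotes $\partial_y$, so that $\partial_s=-(k/y)\partial_y$. Derivatives along $M$ are taken at fixed $y$. The metric of (3.4) is

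$$\hat g=y\,g+\frac{y\,dy^2}{kW}-\frac{W}{ky}\,(d\tau+\omega)^2 .\tag{4.1}$$

For $k=-1$ and $y=r^2$ it becomes

$$\tfrac14\hat g=\frac{dr^2}{1-r^{-4}}+\frac{r^2}4\,g-\frac{r^2}{4}\,(1-r^{-4})\,(d\tau+\omega)^2,$$

which is the Eguchi–Hanson metric with a Lorentzian bolt. The quadric contains two bolts, at $p_\pm=0$, $y=\pm1$. The metric is singular at $y=0$, although the $\Sigma^i$ are smooth there, and we impose the field equations for $y\ne0$. The version with a Riemannian base and a spherical fibre is Hitchin's folded "canonical model" [11], from which we take the idea of keeping both halves of the fibre.

We make two requirements on $\phi$ and $\Lambda_i$.

1. They are *polynomial*. Their coefficients with respect to $e^\pm,Dp_\pm,dy$ are polynomials in $y,p_\pm$, with arbitrary smooth dependence on $M$. On a spherical fibre this would mean finitely many harmonics.
2. They are *boost-invariant*. The isometry $p_\pm\to c^{\pm1}p_\pm$ multiplies $\Sigma^\pm$ by $c^{\pm1}$. We require it to fix $\phi$ and $\Lambda_0$, and to multiply $\Lambda_\pm$ by $c^{\mp1}$.

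Since $s=W/2k$, the scalar $\phi(x,y)$ is then a polynomial in $y$. By (4.1) its field equation is

$${\cal P}\equiv2\phi_{+-}+k(W\phi')'=0 .\tag{4.2}$$

Likewise $\Lambda_0$ is a combination of $\theta,dy,e^\pm$, and $\Lambda_+$ is a combination of $Dp_-,\,p_-dy,\,p_-e^\pm$, with coefficients polynomial in $y$. Here we used $ds=-y\,dy/k$ and $p_-ds=s\,Dp_-+p_-^2Dp_+$. A gauge parameter $\xi_0(x,y)$ removes the $dy$ term of $\Lambda_0$, and a parameter $\xi_+=p_-\zeta(x,y)$ removes the $Dp_-$ term of $\Lambda_+$. The general multiplier is therefore

$$\Lambda_0=q\,\theta+a_+e^++a_-e^-,\qquad\Lambda_+=p_-\,(w\,ds+b\,e^-+n\,e^+),\tag{4.3}$$

together with a $\Lambda_-$ of the mirror form.

The quantities $q,\,a_\pm,\,yw,\,b,\,n$ are polynomials in $y$. On $M$, $q$ and $b$ are scalars, while $w$ and $n$ carry one and two lower $+$ indices. The remaining gauge freedom is $\xi_0(x)$. The mirror operation fixes $q$ and sends $a_\pm\to-a_\mp$, so it suffices to treat $H_+$ and $H_0$.

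We write $\phi_s=\partial_s\phi$. The frame components of $d\phi$ are $\phi_1=\phi_+/y$, $\phi_2=\phi_-$, $\phi_3=yp_-\phi_s$ and $\phi_4=p_+\phi_s$. The sources (2.5) become

$$\begin{aligned}
S_+&=y^{-1}\phi_+^2\,e^+\wedge Dp_-+yp_-^2\phi_s^2\,e^-\wedge Dp_+-p_-\,\phi_+\cdot\phi_s\,(y\epsilon-\mu),\\
S_0&=p_+\,\phi_+\cdot\phi_s\,e^+\wedge Dp_--p_-\,\phi_-\cdot\phi_s\,e^-\wedge Dp_++\phi_+\cdot\phi_-\,\epsilon+ys\,\phi_s^2\,\mu .
\end{aligned}\tag{4.4}$$

With $K=k$, $A\equiv\nabla_+w-\partial_sn$ and $B\equiv\nabla_-w-\partial_sb$, differentiation of (4.3) gives

$$\begin{aligned}
H_+={}&(sA-n)\,e^+\wedge Dp_-+p_-^2B\,e^-\wedge Dp_++p_-(\nabla_+b-\nabla_-n)\,\epsilon\\
&-p_-yw\,\mu-p_-^2A\,\Sigma^++(b-sB)\,\Sigma^-,\\[3pt]
H_0={}&p_+(q_+-\partial_sa_+)\,e^+\wedge Dp_--p_-(q_-+\partial_sa_-)\,e^-\wedge Dp_+\\
&+(\nabla_+a_--\nabla_-a_+-Wq)\,\epsilon+2y\,\partial_s(sq)\,\mu\\
&+p_-(\partial_sa_++q_+)\,\Sigma^++p_+(\partial_sa_--q_-)\,\Sigma^- .
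\end{aligned}\tag{4.5}$$

We now compare coefficients in (2.6). The forms $e^\pm\wedge Dp_\mp$ do not occur in $\psi_{ij}\Sigma^j$, so

$$sA-n=y^{-1}\phi_+^2,\qquad B=y\,\phi_s^2,\qquad\partial_sa_\pm=\pm(q_\pm-\phi_\pm\cdot\phi_s).\tag{4.6}$$

The coefficients of $\mu$ and $\Sigma^\pm$ determine $\psi$. Apart from $\psi_{++}$, which is unrestricted, we find

$$\begin{aligned}
\psi_{+0}&=-p_-(yw+\phi_+\cdot\phi_s),&\qquad\psi_{0+}&=p_-(2q_+-\phi_+\cdot\phi_s),\\
\psi_{+-}&=b-ys\,\phi_s^2,&\qquad\psi_{00}&=2y\,\partial_s(sq)-ys\,\phi_s^2 .
\end{aligned}$$

The conditions $\psi_{+0}=\psi_{0+}$ and $\psi_{+-}=\psi_{00}$ are therefore

$$yw=-2q_+,\qquad b=-(Wq)' .\tag{4.7}$$

Their mirrors give $\psi_{-0}=\psi_{0-}$ and $\psi_{-+}=\psi_{00}$, which completes the conditions on $\psi$. Inserting (4.7) into (4.6), we obtain

$${\cal Q}\equiv2q_{+-}+k(Wq)''+k^2\phi'^{\,2}=0,\tag{4.8}$$

$$\tfrac12(Wn)'=k^{-1}Wq_{++}+\phi_+^2,\tag{4.9}$$

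$$a_\pm'=\mp\left(k^{-1}y\,q_\pm+\phi_\pm\cdot\phi'\right).\tag{4.10}$$

Finally, the coefficient of $\epsilon$ in $H_i-S_i$ must equal $y\psi_{i0}$. For $i=+$ and $i=0$ this reads

$$\begin{aligned}
Z&\equiv\nabla_-n+Wq_+'+2k\,\phi_+\cdot\phi'=0,\\
Z_0&\equiv\nabla_+a_--\nabla_-a_+-Wq+y(Wq)'-\phi_+\cdot\phi_-+\tfrac12kW\phi'^{\,2}=0 .
\end{aligned}\tag{4.11}$$

Eqs. (4.2) and (4.7)–(4.11), with their mirrors and $K=k$, exhaust the field equations.

The gravitational constraints arise from (4.9). The polynomial $Wn$ vanishes at both $y=1$ and $y=-1$. A polynomial $n$ therefore exists, and is then unique, if and only if the right-hand side integrates to zero between these points. In this section let $\langle\ \rangle=\frac12\int_{-1}^1dy$. The condition and its mirror are

$$X_{\pm\pm}=-\langle\phi_\pm^2\rangle,\qquad X\equiv k^{-1}\langle Wq\rangle .\tag{4.12}$$

Thus *the constraints express regularity of the multiplier at the two bolts*.

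We next show that (4.11) places no further restriction on $\phi$ or $q$. We use (4.9), (4.10), the Ricci identity (3.1), and the identity $W(WF)''=(W^2F')'-2WF$, valid for any $F$. They give

$$\begin{aligned}
(WZ)'&=2k^{-1}W(\nabla_+q_{+-}-kq_+)+4\phi_+\cdot\phi_{+-}+(W^2q_+')'+2k(W\phi_+\cdot\phi')'\\
&=k^{-1}W\,\nabla_+{\cal Q}+2\,\phi_+\cdot{\cal P},\\[3pt]
Z_0'&=2k^{-1}y\,q_{+-}+y(Wq)''+2\phi_{+-}\cdot\phi'+\tfrac12k(W\phi'^{\,2})'\\
&=k^{-1}y\,{\cal Q}+\phi'\cdot{\cal P}.
\end{aligned}\tag{4.13}$$

Suppose ${\cal P}={\cal Q}=0$. Then $WZ$ is independent of $y$ and vanishes at $y=1$, so $Z=0$. Also $Z_0$ is independent of $y$. The integration constants in (4.10) form a 1-form $\alpha$ on $M$, which shifts $Z_0\,\epsilon$ by $d\alpha$. Since $M$ is contractible, we can choose $\alpha$ so that $Z_0=0$. This choice is unique up to the residual gauge transformation $d\xi_0(x)$.

The solutions modulo gauge are therefore precisely the pairs $(\phi,q)$ obeying (4.2), (4.8) and (4.12) on a surface with $K=k$. The function $q$ is gauge invariant, because $-(Wq)'$ is the $\mu$ component of $H_0$ and $Wq$ vanishes at $y=1$. The same is then true of $X$.

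It remains to expand in Legendre polynomials:

$$\phi=\sum_{\ell\ge0}\sqrt{2\ell+1}\,f_\ell\,P_\ell(y),\qquad q=\sum_{j\ge1}q_j\,P_j'(y),\qquad\phi'^{\,2}=\sum_{j\ge1}c_j\,P_j'(y).\tag{4.14}$$

Because $(WP_\ell')'=-\ell(\ell+1)P_\ell$, eq. (4.2) is the Klein–Gordon equation with

$$m_\ell^2=-k\,\ell(\ell+1).\tag{4.15}$$

For $k<0$ the relation $\Delta(\Delta-1)=m^2/|k|$ gives the conformal weight $\Delta=\ell+1$. Orthogonality gives

$$\langle\phi_\pm^2\rangle=\sum_\ell(\nabla_\pm f_\ell)^2,\qquad-k\langle W\phi'^{\,2}\rangle=\sum_\ell m_\ell^2f_\ell^2 .$$

Eq. (4.8) separates into

$$\left[\,\Box-k\,j(j+1)\,\right]q_j=-k^2c_j .\tag{4.16}$$

The $P_j'$ are orthogonal with weight $W$, and $\langle W\rangle=\frac23$. Hence $q_1=\frac32kX$ and $c_1=\frac32\langle W\phi'^{\,2}\rangle$. The $j=1$ equation is then

$$X_{+-}=kX+\tfrac12\sum_\ell m_\ell^2f_\ell^2 ,$$

which completes (3.3). We have proved our second result.

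> **Result II.** *Let $k\neq0$, and let the vierbein be (3.4). Consider the boost-invariant polynomial solutions of the gravity–scalar sector of $N=8$ SDSG, modulo $\Lambda_i\to\Lambda_i+d\xi_i$. They are in one-to-one correspondence with the following data, of which finitely many are non-zero:*
>
> *(a) a solution $(g,X,f_\ell)$ of the JT equations (3.3), with $\lambda=0$ and masses (4.15);*
>
> *(b) solutions $q_j$, $j\ge2$, of the linear equations (4.16), which do not react back on (a).*

The correspondence also holds for the action. By (3.5), the off-shell lagrangian (2.2) is, up to an exact form,

$$\hat{\cal L}=\left[\,k^{-1}Wq\,(K-k)+\phi_+\cdot\phi_-+\tfrac12kW\phi'^{\,2}\right]\epsilon\wedge\mu,\qquad\epsilon\wedge\mu=k^{-1}\epsilon\wedge dy\wedge d\tau .\tag{4.17}$$

The bracket is independent of $\tau$, and its $y$-average is exactly the JT lagrangian in (3.2).

The fields $q_j$ do not obstruct the lifting. Suppose that $f_\ell=0$ for $\ell>L$. Then $c_j=0$ for $j>2L-1$, and the corresponding $q_j$ with $j\geq 2$ can be set to zero. In null coordinates, each remaining equation (4.16) has the form $\partial_u\partial_vq_j=Uq_j+V$ with smooth $U,V$. With zero data on $u=0$ and $v=0$ it is a linear Volterra equation, and its Picard iteration converges on every compact rectangle having a corner at the origin.

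Hence *every* JT solution with finitely many matter fields from the tower (4.15), at most 35 of each mass, lifts locally. It lifts globally on any coordinate domain that contains, with each point, the rectangle between that point and the origin. One such domain is the Kruskal region $|kuv|<2$ of the eternal black hole

$$g=\frac{2\,du\,dv}{(1-kuv/2)^2},\qquad X=X_0\,\frac{1+kuv/2}{1-kuv/2}.$$

For matter of weights $\Delta=1$ and $2$, no extra fields are needed and the lift is a local formula. Write $\phi=f+yh$, with $f=f_0$ and $h=\sqrt3f_1$. Then the multiplier (4.3) is given by

$$\begin{gathered}
q=\tfrac32kX,\qquad yw=-3kX_+,\qquad b=3kyX,\\
n=yX_{++}-2f_+\cdot h_+-\tfrac23\,y\,h_+^2,\\
a_\pm=\mp\left[\tfrac34(1+y^2)X_\pm+\tfrac12f\cdot f_\pm+y\,h\cdot f_\pm+\tfrac12y^2\,h\cdot h_\pm\right].
\end{gathered}\tag{4.18}$$

Eqs. (4.7) and (4.10) hold identically. Eq. (4.9) reduces to $X_{++}=-f_+^2-\frac13h_+^2$. Both ${\cal Q}=0$ and $Z_0|_{y=0}=0$ reduce to $X_{+-}=kX-\frac13kh^2$, the latter after using $f_{+-}=0$.

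Thus (4.18) is a consistent truncation to JT gravity with 35 massless and 35 massive positive-energy scalars, and no other fields. This is as far as one can go with positive-energy matter and $q_j=0$ for all $j\ge2$. If the highest mode has $L\ge2$, then $c_{2L-1}$ is a non-zero multiple of $f_L^2$, and $q_{2L-1}$ cannot vanish.

## 5. Concluding Remarks

We have extended the embedding of a static black hole in $N=8$ SDSG [8] to the classical CGHS and JT theories with matter. The curvature equation comes from the self-duality of the four-dimensional metric, and the matter comes from the 70 scalars. The dilaton equations come from the field equation for the helicity $-2$ multiplier. In the JT case without matter, (4.18) gives $\psi_{00}=3kyX$, so the dilaton is a component of the helicity $-2$ curvature on the bolt.

The Eguchi–Hanson background, which appears in [8] as a separate example, belongs to the same family (3.4) as the flat one. The logarithmic scalar profile found there is the second $\ell=0$ solution, $\ln[(y-1)/(y+1)]$, of Legendre's equation in (4.2). It is singular at the bolt, whereas the regular solutions form the matter tower.

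The idea that the JT dilaton is a linearized gravitational mode comes from the study of near-extremal black holes [7], where it is an approximation. In SDSG the multiplier enters the lagrangian linearly, and the corresponding statement is exact. For the same reason our reductions give only potentials that are at most linear in $X$. We make no claim about other potentials.

Our analysis is classical and is restricted to the vierbeins (3.4). Restoring the vectors and fermions, and identifying the resulting two-dimensional theory, is a natural next problem for the $N=2$ superstring.

## References

[1] R.S. Ward, Phil. Trans. Roy. Soc. Lond. **A315** (1985) 451.

[2] H. Ooguri and C. Vafa, Nucl. Phys. **B361** (1991) 469.

[3] W. Siegel, Phys. Rev. **D47** (1993) 2504, hep-th/9207043.

[4] E. Witten, Phys. Rev. **D44** (1991) 314; G. Mandal, A.M. Sengupta and S.R. Wadia, Mod. Phys. Lett. **A6** (1991) 1685.

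[5] C.G. Callan, S.B. Giddings, J.A. Harvey and A. Strominger, Phys. Rev. **D45** (1992) R1005.

[6] C. Teitelboim, Phys. Lett. **126B** (1983) 41; R. Jackiw, Nucl. Phys. **B252** (1985) 343.

[7] A. Almheiri and J. Polchinski, JHEP **11** (2015) 014; P. Nayak, A. Shukla, R.M. Soni, S.P. Trivedi and V. Vishal, arXiv:1802.09547.

[8] H. Nishino, "Two-dimensional dilaton gravity black hole solution for $N=2$ superstring theory", hep-th/9312198.

[9] H. Nishino, "Stationary axisymmetric black holes, $N=2$ superstring, and self-dual gauge or gravity fields", hep-th/9504142.

[10] M. Dunajski, L.J. Mason and N.M.J. Woodhouse, "From 2D integrable systems to self-dual gravity", solv-int/9809006.

[11] N. Hitchin, "Higgs bundles and diffeomorphism groups", arXiv:1501.04989.

[12] Y.-Z. Li, S.-L. Li and H. Lü, arXiv:1804.09742; J. Borissova, arXiv:2603.06786; J.C.M. Hughes and F.V. Kusmartsev, arXiv:2612.30049.

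[13] T. Eguchi and A.J. Hanson, Ann. of Phys. **120** (1979) 82; E. Calabi, Ann. Sci. Éc. Norm. Sup. **12** (1979) 269.

[14] J.F. Plebański, J. Math. Phys. **18** (1977) 2511; M. Abou-Zeid and C.M. Hull, hep-th/0511189; K. Krasnov and E. Skvortsov, arXiv:2106.01397.

[15] S. Dubovsky, V. Gorbenko and G. Hernández-Chifflet, arXiv:1805.07386.
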